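\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Basic slc-trivial fibrations]
{Basic slc-trivial fibrations without variations of Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N30; Secondary 14E30, 14F17}
\keywords{canonical bundle formula, basic slc-trivial fibration,
divisorial valuation, vanishing theorem}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\newtheorem*{conventions}{Conventions}
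\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's theorem that the moduli part of a basic
slc-trivial fibration is b-potentially nef. An elementary computation with
valuations shows that the moduli part descends to a projective model of the
base. If it had negative degree on a curve $C$, then the torsion-free and
vanishing theorems for simple normal crossing pairs would give
$H^1(C,\omega_C)=0$. The argument needs no variations of Hodge structure,
no semistable reduction, and no minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns the canonical bundle formula for reducible varieties.
Let $(X,B)$ be a simple normal crossing pair and let $f:X\to Y$ be projective
and surjective. Following Fujino \cite[Definition 4.1]{fujino-basic}, we call
$f:(X,B)\to Y$ a \emph{basic slc-trivial fibration} if
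\begin{itemize}
\item[(1)] the variety $Y$ is normal and irreducible,
\item[(2)] $f$ maps each stratum of $X$ onto $Y$, and
$f_*\mathcal O_X\simeq\mathcal O_Y$,
\item[(3)] the coefficients of $B$ are rational, and they are at most one over
the generic point of $Y$,
\item[(4)] $K_X+B\sim_{\mathbb Q}f^*D$ for a $\mathbb Q$-Cartier
$\mathbb Q$-divisor $D$ on $Y$, and
\item[(5)] the sheaf $f_*\mathcal O_X(\lceil -B^{<1}\rceil)$ has rank one.
\end{itemize}
Here $X$ may be reducible, $B$ may have negative coefficients, and $Y$ need not
be complete or quasi-projective. These data determine a \emph{discriminant
$\mathbb Q$-b-divisor} $\mathbf B$ and a \emph{moduli $\mathbb Q$-b-divisor}
$\mathbf M$ on $Y$ (see \ref{say-moduli}). We write $\mathbf K$ for the
canonical b-divisor of $Y$.

\begin{defn}[Potentially nef divisors]\label{def-pn}
A divisor on a normal irreducible variety is \emph{potentially nef} if it
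extends to a nef divisor on some normal completion. A $\mathbb Q$-divisor is
\emph{potentially nef} if it is a combination of such divisors with positive
rational coefficients.
\end{defn}

Our purpose is to give a simple proof of the following theorem of Fujino.

\begin{thm}[{Main Theorem, \cite[Theorem 1.2]{fujino-basic}}]\label{main}
For every basic slc-trivial fibration $f:(X,B)\to Y$,
\begin{itemize}
\item[(i)] $\mathbf K+\mathbf B$ is $\mathbb Q$-b-Cartier, and
\item[(ii)] $\mathbf M$ is b-potentially nef. In other words, on some normal
variety $Y'$ proper and birational over $Y$, the trace $\mathbf M_{Y'}$ is
potentially nef and $\mathbf M=\overline{\mathbf M_{Y'}}$.
\end{itemize}
\end{thm}

The original proof takes a cyclic cover of $X$, performs a unipotent reduction
of the base, and identifies $\mathbf M$ with an eigensheaf of an extended Hodge
bundle. Both assertions then come from the base change and semipositivity
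theorems of \cite{fujino-fujisawa} for admissible variations of mixed Hodge
structure. We replace all of this by two separate arguments.

For (i), condition (4) provides a rational pluricanonical form on $X$. The
coefficient of $\mathbf M$ at a valuation $v$ of $\mathbb C(Y)$ is obtained by
minimizing the log discrepancy of this form over the extensions of $v$. We
minimize over one variable at a time. Each step is either a norm or the
minimization of a piecewise linear function of one rational number.

For (ii), we make a given curve $C$ a stratum of a simple normal crossing
divisor on the base, and we restrict the fibration to $C$. The torsion-free
theorem shows that condition (5) survives the restriction. If $\mathbf M$ had
negative degree on $C$, the vanishing theorem would give $H^1(C,\omega_C)=0$,
which is absurd.

Beyond textbook material, we quote two results: the torsion-free and vanishing
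theorem for simple normal crossing pairs (Theorem \ref{thm-van}) and partial
resolution of singularities (Theorem \ref{thm-res}). The original proof depends
on both of them as well. The first is an ingredient of the main theorems of
\cite{fujino-fujisawa}, and the second is used throughout \cite{fujino-basic}.

\begin{rem}\label{rem-scope}
Hodge theory is still present in the proof of Theorem \ref{thm-van}, through
the mixed Hodge structure of a single variety. Our argument does not recover
the additional information in \cite[Sections 6 and 8]{fujino-basic}, namely the
Hodge theoretic description of $\mathbf M$ and its descent to every smooth model
on which the degeneration locus has simple normal crossings. These statements
are not part of Theorem \ref{main}.
\end{rem}

\begin{say}[Comments on earlier work]\label{say-history}
For irreducible $X$, Theorem \ref{main} goes back to Kawamata \cite{kawamata}
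and Ambro \cite{ambro-bp} in the generically sub klt case. For the generically
sub lc case, see \cite{kollar-cbf} and \cite{fujino-gongyo}. These papers use
variations of (mixed) Hodge structure. Ambro, Cascini, Shokurov, and Spicer
\cite{acss} avoid variations when $X$ is normal and $B\geq 0$. They use
toroidalization, foliations, and the minimal model program. When $X$ is normal
and $B$ is effective over the generic point, $\mathbf M$ is even b-semi-ample by
Bakker, Filipazzi, Mauri, and Tsimerman \cite{bfmt} (see also \cite{hls}).
These results do not cover Theorem \ref{main}, and we know of no earlier proof
of it that avoids variations of Hodge structure.

The work closest to our proof of (i) is Shokurov's \cite[Theorem 1]{shokurov}.
He shows that $\mathbf K+\mathbf B$ is $\mathbb Q$-b-Cartier for every normal
pair with rational coefficients that is proper over the base and generically
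sub lc. The reduction to finite morphisms and to relative dimension one, which
we use in Section \ref{sec4}, is due to him. He treats these two cases by a
blow-up algorithm and by de Jong's stable reduction. We use norms and Gauss
valuations instead. The functions $A_\Omega$ below are versions of the weight
functions of Musta\c{t}\u{a}--Nicaise \cite{mustata-nicaise} and Temkin
\cite{temkin}. Viewing Cartier b-divisors as piecewise linear functions is
standard in non-archimedean geometry (see \cite{boucksom-jonsson}).

As for (ii), the idea of deriving semipositivity from a vanishing theorem is due
to Koll\'ar \cite{kollar-higher}. Fujino \cite{fujino-vani-semi} applied it to
families of semi-log canonical pairs, starting from Theorem \ref{thm-van}.
Steps \ref{n2} and \ref{n4} in Section \ref{sec5} are the adjunction and
vanishing arguments of the theory of quasi-log schemes (see \cite{ambro-qlog}
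and \cite[Theorem 6.3.5]{fujino-foundations}). Restrictions of moduli parts to
divisors and strata were studied by Floris--Lazi\'c \cite{floris-lazic} and Hu
\cite{hu}. What we add is the observation that, once (i) is known, quasi-log
adjunction applies to an arbitrary curve in the base and yields (ii) at once.
\end{say}

The paper is arranged as follows. Section \ref{sec2} sets up the notation, and
Section \ref{sec3} states the two quoted theorems. Section \ref{sec4} contains
the computation with valuations. Section \ref{sec5} bounds the degree on a
curve, and is independent of Section \ref{sec4}. In Section \ref{sec6} we
deduce Theorem \ref{main}.

\begin{conventions}
The ground field is $\mathbb C$. Varieties are reduced, separated, and of finite
type, and may be reducible. A \emph{function field} is a finitely generated
extension of $\mathbb C$ of positive transcendence degree. For
$B=\sum b_iB_i$ with distinct prime divisors $B_i$, we write
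$B^{<1}=\sum_{b_i<1}b_iB_i$. We call $B$ a \emph{subboundary} if all
$b_i\leq 1$, and a \emph{boundary} if moreover $B\geq 0$. Where only the class
of a divisor matters, it is restricted and pulled back as a $\mathbb Q$-line
bundle.
\end{conventions}

\section{Preliminaries}\label{sec2}

This section collects definitions and standard facts.

\begin{say}[Valuations]\label{say-val}
Let $F$ be a function field. The set $\Val(F)$ consists of the trivial valuation
$o$ and the valuations $c\cdot\ord_P$, where $c\in\mathbb Q_{>0}$ and $P$ is a
prime divisor on a normal model of $F$. If $v$ has a center on a model $Z$ and
$G$ is a $\mathbb Q$-Cartier divisor on $Z$, then $v(G)$ is defined by
evaluating $v$ on a local equation. For a nonzero rational $m$-canonical form
$\Omega$ of $F$, we put
$$
A_\Omega(c\cdot\ord_P)=c\Bigl(1+\frac1m\ord_P\Omega\Bigr),\qquad A_\Omega(o)=0.
$$

Let $L/F$ be an extension of function fields. Restriction maps $\Val(L)$ onto
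$\Val(F)$. If $L/F$ is finite and Galois, the fibers of this map are the Galois
orbits (see \cite[Chapter VI]{zariski-samuel} and
\cite[Lemma 2.45]{kollar-mori}). If $L/F$ is finite and $\Omega_L$ is the
pull-back of $\Omega$, then the ramification formula reads
\begin{equation}\label{eq-hurwitz}
A_{\Omega_L}(w)=A_\Omega(w|_F).
\end{equation}
\end{say}

\begin{say}[Simple normal crossing pairs]\label{say-snc}
A pair $(X,B)$ is \emph{simple normal crossing} if, near each point, $X$ embeds
Zariski locally in a smooth variety with a regular system of parameters
$x_1,\dots,x_p,y_1,\dots,y_r$ such that
\begin{equation}\label{eq-local}
X=(x_1\cdots x_p=0),\qquad B=\sum_j\beta_j\,(y_j=0)|_X.
\end{equation}
If $B$ is also reduced, it is called a \emph{simple normal crossing divisor} on
$X$.

Let $\Sigma$ be a simple normal crossing divisor on $X$. If a
$\mathbb Q$-Cartier divisor $G$ is zero on $X\setminus\Sigma$, then it is
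locally a combination of the divisors $(y_j=0)|_X$ that make up $\Sigma$.
Indeed, on each component $(x_i=0)$, a local equation of a multiple of $G$ is a
unit times a monomial in the $y_j$. Restricting to $(x_i=x_k=0)$ shows that the
exponents do not depend on $i$. The quotient by this monomial is a unit in
codimension one, hence a unit since $X$ is $S_2$. In particular, $(X,G)$ is a
simple normal crossing pair.

Suppose that $B$ is a subboundary. The \emph{strata} of $(X,B)$ are the
irreducible closed subsets that are locally cut out by at least one of the $x_i$
and some of the $y_j$ with $\beta_j=1$. The strata of $X$ are those of $(X,0)$.
Put $N=\lceil -B^{<1}\rceil$. By \eqref{eq-local}, $N$ is an effective Cartier
divisor that contains no stratum of $(X,B)$, the divisor $B+N$ is a boundary,
and $(X,B+N)$ has the same strata as $(X,B)$.
\end{say}

\begin{say}[Log discrepancies]\label{say-ld}
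Let $(X,B)$ be a simple normal crossing pair with rational coefficients and with
irreducible components $X_i$. Write $(K_X+B)|_{X_i}=K_{X_i}+\Theta_i$, where
$\Theta_i$ is the sum of $B|_{X_i}$ and the double locus. Let $\Val(X)$ be the
disjoint union of the sets $\Val(\mathbb C(X_i))$. For $w\in\Val(X)$ with a
center on the corresponding $X_i$, let $A_{X,B}(w)$ be its log discrepancy with
respect to $(X_i,\Theta_i)$. It is homogeneous in $w$ and is zero for trivial
$w$. If $B$ is a subboundary, then $A_{X,B}\geq0$, and the strata of $(X,B)$ are
exactly the centers of the valuations with $A_{X,B}(w)=0$.

Let $\Omega$ be a rational section of $\omega_X^{\otimes m}$ that is nonzero on
every $X_i$. It gives a rational $m$-canonical form on each $X_i$, and hence a
function $A_\Omega$ on $\Val(X)$. By the definition of log discrepancies,
\begin{equation}\label{eq-ld}
A_{X,B}(w)=A_\Omega(w)-w\Bigl(\frac1m\dv_X\Omega+B\Bigr).
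\end{equation}
\end{say}

\begin{say}[Discriminant and moduli $\mathbb Q$-b-divisors]\label{say-moduli}
A $\mathbb Q$-b-divisor on $Y$ is a family of $\mathbb Q$-divisors, its
\emph{traces}, on the normal varieties $Y'$ proper and birational over $Y$,
compatible with push-forward. A $\mathbb Q$-Cartier divisor $G$ on some $Y'$
defines the $\mathbb Q$-b-divisor $\overline G$ whose coefficient at $P$ is
$\ord_P(G)$. Those of this form are called \emph{$\mathbb Q$-b-Cartier}. We fix
a nonzero rational top form $\eta$ of $F=\mathbb C(Y)$. The traces of
$\mathbf K$ are $K_{Y'}=\dv_{Y'}\eta$.

Let $f:(X,B)\to Y$ be a basic slc-trivial fibration and let $P$ be a prime
divisor on some $Y'$. Take a crepant birational model $(X',B')$ of $(X,B)$ with
a proper morphism $f':X'\to Y'$ over $Y$. Let $b_P$ be the largest $t$ such that
$(X',B'+tf'^*P)$ is sub slc, that is, has nonnegative log discrepancies, over
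the generic point of $P$. The definitions in \cite[4.5]{fujino-basic} are
$$
\mult_P\mathbf B=1-b_P,\qquad \mathbf M=\overline D-\mathbf K-\mathbf B.
$$
If the center of $w\in\Val(X)$ meets the fiber over the generic point of $P$,
then $w|_F$ is trivial or a multiple of $\ord_P$. In the first case $w$ imposes
no condition on $t$, by (3). Therefore
\begin{equation}\label{eq-bP}
b_P=\inf\{A_{X,B}(w)\mid w\in\Val(X),\ w|_F=\ord_P\}.
\end{equation}
\end{say}

\section{Vanishing theorems and partial resolutions}\label{sec3}

Here we state the two results that we quote. The first is the extension of
Koll\'ar's torsion-free and vanishing theorems to reducible varieties, due to
Ambro and Fujino. We need only the following projective case.

\begin{thm}[{\cite[Theorem 1.1]{fujino-vanishing}}]\label{thm-van}
Let $(V,\Gamma)$ be a projective simple normal crossing pair, where $\Gamma$ is
a boundary $\mathbb Q$-divisor. Let $h:V\to W$ be a morphism to a projective
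variety. Let $G$ be a Cartier divisor on $V$ such that
$G-(K_V+\Gamma)\sim_{\mathbb Q}h^*H$ for a $\mathbb Q$-Cartier divisor $H$ on
$W$. Then, for every $q\geq 0$,
\begin{itemize}
\item[(i)] each associated point of $R^qh_*\mathcal O_V(G)$ is the generic point
of the image of a stratum of $(V,\Gamma)$, and
\item[(ii)] if $H$ is ample, then $H^p(W,R^qh_*\mathcal O_V(G))=0$ for all
$p>0$.
\end{itemize}
\end{thm}

The second is due to Bierstone and Vera Pacheco.

\begin{thm}[{\cite[Main theorem]{bierstone-vera}}]\label{thm-res}
Let $Z$ be an equidimensional variety and let $E$ be a reduced Weil divisor on
$Z$. There is a composite of blow-ups $\pi:V\to Z$ such that $\pi$ is an
isomorphism over the simple normal crossing locus of $(Z,E)$ and
$(V,\pi^{-1}(E)\cup\Exc(\pi))$ is a simple normal crossing pair.
\end{thm}

We will use it in the following form.

\begin{cor}\label{cor-res}
Let $Z$ be an equidimensional projective variety, $Z^\circ\subset Z$ a dense
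open set, $(Z^\circ,B^\circ)$ a simple normal crossing pair, and
$Z_1\subset Z\setminus Z^\circ$ a closed set. Then there is a birational
morphism $\pi:V\to Z$ from a projective simple normal crossing variety such that
\begin{itemize}
\item $\pi$ is an isomorphism over $Z^\circ$,
\item $\Sigma=\pi^{-1}(\Supp B^\circ\cup(Z\setminus Z^\circ))$ is a simple
normal crossing divisor on $V$, and
\item $\pi^{-1}(Z_1)$ is the support of an effective Cartier divisor.
\end{itemize}
\end{cor}

\begin{proof}
After blowing up the product of the ideals of $Z_1$ and $Z\setminus Z^\circ$, we
may assume that both sets are supports of effective Cartier divisors. Now apply
Theorem \ref{thm-res} to $E=\Supp B^\circ\cup(Z\setminus Z^\circ)$.
\end{proof}

\section{Piecewise linear functions of valuations}\label{sec4}

In this section we minimize log discrepancies over the extensions of a
valuation. Let $F$ be a function field and let $z$ be an indeterminate. By
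Gauss's lemma, each $v\in\Val(F)$ extends to a valuation of $F(z)$ by the rule
$v(\sum a_jz^j)=\min_jv(a_j)$.

\begin{defn}\label{def-pl}
A function $\varphi:\Val(F)\to\mathbb Q$ is \emph{piecewise linear} if there are
$r\in F(z)^*$ and $m\in\mathbb Z_{>0}$ with $\varphi(v)=v(r)/m$ for all $v$. A
function $A:\Val(F)\to\mathbb Q$ is a \emph{discrepancy function} if
$A-A_\Omega$ is piecewise linear for one, and hence for every, nonzero rational
pluricanonical form $\Omega$ of $F$.
\end{defn}

\begin{lem}\label{lem-pl}
\textup{(i)} The piecewise linear functions form a $\mathbb Q$-vector space that
contains $v\mapsto v(a)$ for $a\in F^*$ and is closed under finite minima. Hence
discrepancy functions are also closed under finite minima.

\textup{(ii)} Let $\varphi$ be piecewise linear. Then every complete model of
$F$ is dominated by a smooth projective model $W$ carrying a $\mathbb Q$-divisor
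$M$ with $\varphi(v)=v(M)$ for all $v$.
\end{lem}

\begin{proof}
(i) Sums of functions correspond to products in $F(z)^*$. Any two piecewise
linear functions can be written as $v(p/q)/m$ and $v(p'/q)/m$ with
$p,p',q\in F[z]$. Their minimum is $v((p+z^kp')/q)/m$ for $k>\deg p$.

(ii) Write $\varphi(v)=v(p/q)/m$ with $p,q\in F[z]$. By Chow's lemma and
resolution, we can choose $W$ so that the coefficients of $p$ and of $q$
generate invertible fractional ideals $\mathcal O_W(-G_p)$ and
$\mathcal O_W(-G_q)$. Put $M=(G_p-G_q)/m$.
\end{proof}

We next look at a rational function field $F(t)$. For $v\in\Val(F)$, $a\in F$,
and $s\in\mathbb Q$, the \emph{Gauss valuation} $v_{a,s}$ of $F(t)$ is given by
$$
v_{a,s}\Bigl(\sum_j c_j(t-a)^j\Bigr)=\min_j\,(v(c_j)+js).
$$

\begin{lem}\label{lem-gauss}
Let $\eta$ be a nonzero rational top form of $F$ and let $a\in F$. If
$w\in\Val(F(t))$ restricts to $v$, then
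$$
A_{\eta\wedge dt}(w)\geq A_\eta(v)+w(t-a).
$$
Every $v_{a,s}$ belongs to $\Val(F(t))$, and equality holds for $w=v_{a,s}$.
\end{lem}

\begin{proof}
Since $\eta\wedge da=0$, we may replace $t$ by $t-a$ and assume that $a=0$.
Choose a smooth model $U$ of $F$ with a smooth prime divisor $P=(u=0)$ such that
$v=c\cdot\ord_P$ and $\eta=u^e\eta_0$, where $\eta_0$ generates $\omega_U(P)$.
If $v$ is trivial, take $u=1$ and $P=0$ instead. In both cases
$A_\eta(v)=v(u^e)$. The form $\eta_0\wedge dt/t$ generates
$\omega_{U\times\mathbb P^1}(\Gamma)$, where
$\Gamma=P\times\mathbb P^1+U\times\{0,\infty\}$. Hence
$$
A_{\eta\wedge dt}(w)=A_\eta(v)+w(t)+A_{U\times\mathbb P^1,\Gamma}(w),
$$
and the last term is nonnegative. The valuation $v_{0,s}$ is monomial in $u$ and
$t^{\pm1}$ with rational weights. So it lies in $\Val(F(t))$, and the last term
vanishes for it.
\end{proof}

Part (i) of Theorem \ref{main} will follow from the next statement.

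\begin{thm}\label{thm-min}
Let $L/F$ be an extension of function fields. Let $A$ be a discrepancy function
on $\Val(L)$ such that $A(w)\geq0$ whenever $w|_F$ is trivial. Then the minimum
$$
A^F(v)=\min\{A(w)\mid w\in\Val(L),\ w|_F=v\}
$$
exists for every $v\in\Val(F)$, and $A^F$ is a discrepancy function.
\end{thm}

\begin{proof}
Let $F\subset F'\subset L$. The hypothesis on $A$ holds for $L/F'$. If the
conclusion holds for $L/F'$, then $A^{F'}$ satisfies the hypothesis for $F'/F$,
and we can take the minimum in two stages. So it suffices to treat finite
extensions and the extension $F(t)/F$. Fix a nonzero rational top form $\eta$ of
$F$.

\setcounter{step}{0}
\begin{step}[Finite extensions]\label{m1}
By \eqref{eq-hurwitz}, the pull-back of $A$ to a finite extension of $L$ is a
discrepancy function. It takes the same values over each $v$ as $A$ does. We may
therefore assume that $L/F$ is Galois, of degree $d$. Write
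$A(w)=A_\eta(w|_F)+\varphi(w)$ with $\varphi$ piecewise linear, and put
$$
\psi(w)=\min_{\tau\in\Gal(L/F)}\varphi(w\circ\tau).
$$
Then $A^F(v)=A_\eta(v)+\psi(w)$ for any $w$ over $v$. By Lemma \ref{lem-pl},
$\psi(w)=w(r)/m$ for some $r\in L(z)^*$ and $m>0$. Since $\psi$ is Galois
invariant, also $\psi(w)=w(\tau r)/m$ for every $\tau$. Averaging over $\tau$
gives
$$
A^F(v)-A_\eta(v)=\frac1{md}\,v\Bigl(\prod_\tau\tau r\Bigr).
$$
The product lies in $F(z)^*$, so $A^F$ is a discrepancy function.
\end{step}

\begin{step}[Reduction to Gauss valuations]\label{m2}
Let $L=F(t)$. We write $A=A_{\eta\wedge dt}+\varphi$, where
$$
\varphi(w)=\frac1m\Bigl(\min_kw(p_k)-\min_lw(q_l)\Bigr)
$$
for finitely many $p_k,q_l\in F(t)^*$. For a finite extension $F'/F$, it is
enough to prove the theorem for the pull-back of $A$ to $F'(t)$ and the
extension $F'(t)/F'$, because Step \ref{m1} then takes us from $F'$ down to $F$.
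So we may assume that there are distinct $a_1,\dots,a_e\in F$, with $e\geq1$,
such that each $p_k$ and each $q_l$ is a constant in $F^*$ times a product of
integral powers of the $t-a_j$.

Let $w$ restrict to $v$. Choose $i$ for which $s=w(t-a_i)$ is largest. For
$j\neq i$ we have $w(t-a_j)\leq s$, so the ultrametric inequality gives
$$
w(t-a_j)=\min\{s,\,v(a_i-a_j)\}=v_{a_i,s}(t-a_j).
$$
Thus $\varphi(w)=\varphi(v_{a_i,s})$, and Lemma \ref{lem-gauss} gives
$$
A(w)\geq A(v_{a_i,s})=A_\eta(v)+s+\varphi(v_{a_i,s}).
$$
It remains to minimize the right-hand side over $i$ and $s\in\mathbb Q$.
\end{step}

\begin{step}[Minimization in one variable]\label{m3}
Let $x(v)$ be the vector of the values of $v$ on the differences $a_i-a_j$,
$i\ne j$, and on the constants of Step \ref{m2}. By the formulas above,
$$
s+\varphi(v_{a_i,s})=\Phi_i(x(v),s)\qquad\text{for all $v$ and $s$},
$$
where $\Phi_i(x,s)$ is built from rational linear forms by taking minima and
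rational linear combinations. There is thus a finite arrangement of rational
linear hyperplanes, including $s=0$, such that every $\Phi_i$ is linear on each
closed chamber. Write the hyperplanes whose equations involve $s$ as
$s=\ell_j(x)$.

For fixed $x$, the function $s\mapsto\Phi_i(x,s)$ is continuous, and it is
affine on each interval into which the points $\ell_j(x)$ divide the line.
Since $x(o)=0$, the hypothesis on $A$ gives
$$
\lim_{s\to\pm\infty}\frac{\Phi_i(x,s)}{|s|}=\Phi_i(0,\pm1)
=A(o_{a_i,\pm1})\geq0.
$$
So this function attains its minimum at one of the points $\ell_j(x)$. Hence
$A^F(v)$ exists, and
$$
A^F(v)-A_\eta(v)=\min_{i,j}\Phi_i\bigl(x(v),\ell_j(x(v))\bigr).
$$
The right-hand side is piecewise linear by Lemma \ref{lem-pl} (i).\qedhere
\end{step}
\end{proof}

\section{Restriction to a curve}\label{sec5}

This section proves the inequality behind part (ii) of Theorem \ref{main}. Let
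$W$ be a smooth irreducible projective variety of dimension $n\geq1$ with
function field $F$. Let $\Delta=S_1+\dots+S_{n-1}$ be a simple normal crossing
divisor with prime components $S_i$, and let $C$ be a connected component of
$S_1\cap\dots\cap S_{n-1}$. For $n=1$ this means that $\Delta=0$ and $C=W$. Thus
$C$ is a smooth projective curve and $(K_W+\Delta)|_C\sim K_C$.

\begin{thm}\label{thm-curve}
Let $M$ be a $\mathbb Q$-divisor on $W$. Let $(V,B)$ be a projective simple
normal crossing pair with rational coefficients, and let $h:V\to W$ be a
morphism that maps each irreducible component of $V$ onto $W$. Assume that
\begin{itemize}
\item[(a)] $K_V+B\sim_{\mathbb Q}h^*(K_W+\Delta+M)$,
\item[(b)] $h_*\mathcal O_V(N)$ has rank one, where $N=\lceil -B^{<1}\rceil$,
\item[(c)] $\min\{A_{V,B}(w)\mid w\in\Val(V),\ w|_F=v\}=A_{W,\Delta}(v)$ for
every $v\in\Val(F)$, and
\item[(d)] if $n\geq2$, then $h^{-1}(C)$ is the support of an effective Cartier
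divisor, and $h^{-1}(C)\cup\Supp B$ lies in a simple normal crossing divisor on
$V$.
\end{itemize}
Then $M\cdot C\geq0$.
\end{thm}

\begin{proof}
By (c) we have $A_{V,B}\geq0$, so $B$ is a subboundary.

\setcounter{step}{0}
\begin{step}\label{n1}
We show that $h_*\mathcal O_V(N)=\mathcal O_W$.

This sheaf is torsion-free of rank one and contains $\mathcal O_W$. So its local
sections are rational functions on $W$. Suppose that one of them has a pole
along a prime divisor $P$. By (c), there is a valuation $w$ over $\ord_P$ with
$A_{V,B}(w)=A_{W,\Delta}(\ord_P)\leq1$. The pole forces $w(N)\geq1$. Then the
center of $w$ lies in $\Supp N$, so it is not a stratum of $(V,B+N)$. Hence
$$
A_{V,B}(w)=A_{V,B+N}(w)+w(N)>1,
$$
a contradiction.
\end{step}

In Steps \ref{n2} and \ref{n3} we assume that $n\geq2$.

\begin{step}\label{n2}
Let $T$ be the sum of the prime divisors in $h^{-1}(C)$ that have coefficient
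one in $B$. We show that $h(T)=C$ and $h_*\mathcal O_T(N)=\mathcal O_C$.

By (d) and \ref{say-snc}, there are local coordinates \eqref{eq-local} for
$(V,B)$ in which $h^{-1}(C)$ is a union of some of the divisors $(y_j=0)|_V$.
After renumbering,
\begin{equation}\label{eq-T}
T=(x_1\cdots x_p=y_1\cdots y_q=0).
\end{equation}
So $T$ is a reduced Cartier divisor on $V$, and a stratum of $(V,B)$ lies in
$h^{-1}(C)$ if and only if it lies in $T$.

The curve $C$ is a stratum of $(W,\Delta)$, so it is the center of some $v$ with
$A_{W,\Delta}(v)=0$. By (c), some $w$ over $v$ has $A_{V,B}(w)=0$. The center of
$w$ is a stratum of $(V,B)$ that maps onto $C$. Hence $h(T)=C$.

By Step \ref{n1}, we have an exact sequence
$$
\mathcal O_W=h_*\mathcal O_V(N)\longrightarrow h_*\mathcal O_T(N)
\overset{\delta}{\longrightarrow}R^1h_*\mathcal O_V(N-T).
$$
The divisor $\Gamma=B+N-T$ is a boundary, and
$$
N-T-(K_V+\Gamma)=-(K_V+B)\sim_{\mathbb Q}-h^*(K_W+\Delta+M).
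$$
The strata of $(V,\Gamma)$ are the strata of $(V,B)$ not contained in $T$, and
none of them maps into $C$. By Theorem \ref{thm-van} (i), the sheaf
$R^1h_*\mathcal O_V(N-T)$ has no nonzero subsheaf supported in $C$. So
$\delta=0$ and the first arrow is surjective. Since $T$ is reduced, maps onto
$C$, and has no component in $\Supp N$, the kernel of that arrow is the ideal of
$C$. This proves the assertion.
\end{step}

\begin{step}\label{n3}
We construct a projective simple normal crossing pair $(T',B')$, with $B'$ a
subboundary $\mathbb Q$-divisor, and a morphism $g:T'\to C$ such that
\begin{equation}\label{eq-curve}
K_{T'}+B'\sim_{\mathbb Q}g^*(K_C+M|_C)\quad\text{and}\quad
g_*\mathcal O_{T'}(N')=\mathcal O_C,
\end{equation}
where $N'=\lceil -(B')^{<1}\rceil$.

Put $B_T=(B-T)|_T$. By \eqref{eq-T}, $T$ is a local complete intersection, hence
Gorenstein and $S_2$. By adjunction, $K_T+B_T=(K_V+B)|_T$. The pair $(T,B_T)$ is
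simple normal crossing on the open set $T^\circ$ of points at which $p=1$ or
$q=1$. The complement of $T^\circ$ has codimension at least two in $T$. Let
$\pi:T'\to T$ be given by Corollary \ref{cor-res} for $(T^\circ,B_T|_{T^\circ})$.
Put $g=h\circ\pi$, and let $B'$ be the crepant pull-back:
$$
K_{T'}+B'=\pi^*(K_T+B_T).
$$
The first half of \eqref{eq-curve} follows from (a). The divisor $B'$ is
$\mathbb Q$-Cartier and is zero outside a simple normal crossing divisor, so
$(T',B')$ is a simple normal crossing pair by \ref{say-snc}. On a component of
$T$, say $(x_1=y_1=0)$ locally, $K_V+B$ restricts to the canonical divisor plus
$$
\sum_{i>1}(x_i=0)+\sum_{j>1}\beta_j(y_j=0).
$$
This is a subboundary with simple normal crossing support, so its log
discrepancies are nonnegative. Hence $B'$ is a subboundary.

Over $T^\circ$ we have $N'=N|_T$. Since $T$ is $S_2$, this gives
$\pi_*\mathcal O_{T'}(N')\subset\mathcal O_T(N)$. As $N'\geq0$, Step \ref{n2}
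yields
$$
\mathcal O_C\subset g_*\mathcal O_{T'}(N')\subset h_*\mathcal O_T(N)
=\mathcal O_C.
$$
This is the second half of \eqref{eq-curve}.
\end{step}

\begin{step}\label{n4}
If $n=1$, then \eqref{eq-curve} holds with $(T',B')=(V,B)$ and $g=h$, by Step
\ref{n1}. So we have \eqref{eq-curve} for every $n$. The divisor $B'+N'$ is a
boundary, and
$$
(N'+g^*K_C)-(K_{T'}+B'+N')\sim_{\mathbb Q}g^*(-M|_C).
$$
If $M\cdot C<0$, then $-M|_C$ is ample, and Theorem \ref{thm-van} (ii) gives
$$
0=H^1\bigl(C,g_*\mathcal O_{T'}(N'+g^*K_C)\bigr)=H^1(C,\omega_C).
$$
This contradicts Serre duality. Therefore $M\cdot C\geq0$.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

We now combine Theorems \ref{thm-min} and \ref{thm-curve}.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $n=\dim Y\geq1$. Let $F=\mathbb C(Y)$ and $\eta$ be as in
\ref{say-moduli}.

\setcounter{step}{0}
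\begin{step}[Descent]\label{p1}
By (4), there are $m>0$ and a rational section $\Omega$ of
$\omega_X^{\otimes m}$, nonzero on every component, such that
$$
\frac1m\dv_X\Omega+B=f^*D.
$$
By \eqref{eq-ld}, we have $A_{X,B}(w)=A_\Omega(w)-v(D)$ whenever $v=w|_F$ has a
center on $Y$. In particular, (3) shows that $A_\Omega(w)\geq0$ when $w|_F$ is
trivial. We apply Theorem \ref{thm-min} to each component of $X$ and take the
minimum over the components. By Lemma \ref{lem-pl} (i),
\begin{equation}\label{eq-mu}
\mu(v)=\min\{A_\Omega(w)\mid w\in\Val(X),\ w|_F=v\}-A_\eta(v)
\end{equation}
is a piecewise linear function on all of $\Val(F)$. For a prime divisor $P$ over
$Y$, formula \eqref{eq-bP} gives
$$
\mult_P\mathbf M=\ord_P(D)-\ord_P\eta-1+b_P=\mu(\ord_P).
$$

Take a completion of $Y$ by Nagata's theorem. By Lemma \ref{lem-pl} (ii), it is
dominated by a smooth projective model $W$ with a $\mathbb Q$-divisor $M$ such
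that $\mu(v)=v(M)$ for all $v$. Let $Y'\subset W$ be the inverse image of $Y$
and let $\sigma:Y'\to Y$ be the induced proper birational morphism. Then
$$
\mathbf M=\overline{M|_{Y'}}\qquad\text{and}\qquad
\mathbf K+\mathbf B=\overline{\sigma^*D-M|_{Y'}}.
$$
This proves (i). Since $W$ is a completion of $Y'$, part (ii) follows once we
show that $M$ is nef.
\end{step}

\begin{step}[Choice of models]\label{p2}
Let $C\subset W$ be an irreducible curve. Choose prime divisors
$S_1,\dots,S_{n-1}$ whose local equations generate the maximal ideal of
$\mathcal O_{W,C}$. By Theorem \ref{thm-res}, the pair $(W,\sum S_i)$ has a log
resolution that is an isomorphism over the generic point of $C$. We replace $W$
by this resolution, $M$ by its pull-back, and $C$ and the $S_i$ by their strict
transforms. This changes neither $M\cdot C$ nor the identity $\mu(v)=v(M)$. Now
$W$, $\Delta=\sum S_i$, and $C$ are as in Section \ref{sec5}.

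Let $U$ be a nonempty affine open set common to $Y$ and $W$ that misses the
supports of $D$, $K_W=\dv_W\eta$, $\Delta$, and $M$. If $n\geq2$, then $U$
misses $C$. Embed $X_U=f^{-1}(U)$ as a closed subvariety of
$\mathbb P^k\times U$, and let $Z$ be its closure in $\mathbb P^k\times W$. We
apply Corollary \ref{cor-res} with $(Z^\circ,B^\circ)=(X_U,B|_{X_U})$. For $Z_1$
we take the inverse image of $C$ if $n\geq2$, and the empty set if $n=1$. We
obtain a projective simple normal crossing pair $(V,\Sigma)$ and a morphism
$h:V\to W$ such that $h^{-1}(U)=X_U$ is dense in $V$. In particular, every
component of $V$ maps onto $W$, and $\Val(V)=\Val(X)$.
\end{step}

\begin{step}[Nefness]\label{p3}
Regard $\Omega$ as a rational section of $\omega_V^{\otimes m}$, and put
$$
B_V=h^*(K_W+\Delta+M)-\frac1m\dv_V\Omega.
$$
This $\mathbb Q$-Cartier divisor equals $B$ on $X_U$, so it is zero outside
$\Sigma$. By \ref{say-snc}, $(V,B_V)$ is a simple normal crossing pair.

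We check the hypotheses of Theorem \ref{thm-curve} for $(V,B_V)$. Conditions (a)
and (d) hold by construction. Condition (b) can be tested over $U$, where it is
(5). Finally, if $w|_F=v$, then \eqref{eq-ld} gives
$A_{V,B_V}(w)=A_\Omega(w)-v(K_W+\Delta+M)$. By \eqref{eq-mu} and $\mu(v)=v(M)$,
$$
\min_{w|_F=v}A_{V,B_V}(w)=A_\eta(v)-v(K_W+\Delta)=A_{W,\Delta}(v).
$$
This is (c). Hence $M\cdot C\geq0$. As $C$ was arbitrary, the divisor $M$ of
Step \ref{p1} is nef, and (ii) is proved.\qedhere
\end{step}
\end{proof}

\end{document}
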